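# Compact and complete manifolds with special symplectic connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every special symplectic connection on a closed manifold is locally symmetric, with no assumption on the fundamental group, the signature or completeness. We also classify the geodesically complete connections with special symplectic holonomy. Non-symmetric ones exist exactly for the groups $\mathrm{SO}^*(2m)\mathrm{Sp}(1)$ with $m$ odd and $\mathrm{SU}(1,5)$, and each of these groups has exactly one simply connected example. This answers a problem of Chrysikos, Cortés and Gregorovič.

## 1. Introduction

By the classification of Merkulov and Schwachhöfer [MS], the proper absolutely irreducible subgroups of a real symplectic group that occur as holonomy groups of non-symmetric torsion-free connections are

$$
\begin{gathered}
\mathrm{SL}(2,\mathbb R)\mathrm{SO}(p,q)\ (p+q\ge3),\qquad \mathrm{SO}^*(2m)\mathrm{Sp}(1)\ (m\ge2),\qquad \mathrm{SL}(2,\mathbb R)\text{ on }S^3\mathbb R^2,\\
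\mathrm{Sp}(6,\mathbb R)\text{ on }\mathbb R^{14},\qquad \mathrm{SL}(6,\mathbb R),\ \mathrm{SU}(3,3),\ \mathrm{SU}(1,5)\text{ on }\mathbb R^{20},\\
\mathrm{Spin}(6,6),\ \mathrm{Spin}^*(12),\ \mathrm{Spin}(2,10)\text{ on }\mathbb R^{32},\qquad E_{7(7)},\ E_{7(-25)}\text{ on }\mathbb R^{56}.
\end{gathered}\tag{$*$}
$$

Following Cahen and Schwachhöfer [CS], a torsion-free connection preserving a symplectic form $\omega$, in dimension at least 4, is *special symplectic* if one of the following holds:

- it is Bochner–Kähler of any signature, or Bochner-bi-Lagrangian;
- it is of Ricci type;
- its holonomy is contained in a group $(*)$.

The local theory is described completely in [CS]. The question is which of these geometries exist on closed or on complete manifolds. The best previous results known to me are the following.

**Closed manifolds.** Local symmetry was known for positive definite Bochner–Kähler metrics (Bryant [Br], after work of Kamishima) and for simply connected manifolds [CS, Theorem D]. Homogeneous connections of Ricci type were studied in [CGHR]. Schwachhöfer [Sc] showed that the holonomy group $\mathrm{SL}(2,\mathbb R)$ on $S^3\mathbb R^2$ does not occur on closed manifolds.

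**Complete manifolds.** Non-symmetric connections were known to be incomplete for $\mathrm{SL}(2,\mathbb R)$ on $S^3\mathbb R^2$ [Sc], and for $\mathrm{SL}(2,\mathbb R)\mathrm{SO}(p,q)$ with $pq\neq0$ and its complexification (Chi, Merkulov and Schwachhöfer [CMS]).

**Quaternionic skew-Hermitian manifolds.** These are the manifolds with a torsion-free $\mathrm{SO}^*(2m)\mathrm{Sp}(1)$-structure. Chrysikos, Cortés and Gregorovič [CCG] proved local symmetry when the Ricci tensor is non-degenerate and quaternion-Hermitian, and posed the problem of constructing global non-symmetric examples. Homogeneous examples are symmetric [CG].

We prove the following. All manifolds are connected.

**Theorem A.** *A special symplectic connection on a closed manifold is locally symmetric. More precisely, it is flat, or it is the Levi-Civita connection of a locally symmetric pseudo-Kähler metric with Kähler form $\omega$.*

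*In particular, no group $(*)$ is the holonomy group of a torsion-free connection on a closed manifold. If the holonomy is contained in one of the entries $\mathrm{SL}(2,\mathbb R)$, $\mathrm{Sp}(6,\mathbb R)$, $E_{7(7)}$, $E_{7(-25)}$, the connection is flat. Every holomorphic special symplectic connection on a compact complex manifold is flat.*

**Theorem B.** *Let $H$ be a group $(*)$. A geodesically complete torsion-free connection with holonomy contained in $H$ and $\nabla R\not\equiv0$ exists if and only if*
$$H=\mathrm{SO}^*(2m)\mathrm{Sp}(1)\text{ with }m\text{ odd},\qquad\text{or}\qquad H=\mathrm{SU}(1,5).$$
*For each such $H$ there is exactly one simply connected example up to affine isomorphism, and its holonomy group is $H$. For the complexifications of the groups $(*)$, every complete holomorphic torsion-free connection is locally symmetric.*

To my knowledge, these are the first complete connections whose holonomy group is one of the groups $(*)$.

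**Corollary C.** *Complete non-symmetric quaternionic skew-Hermitian manifolds of dimension $4m\ge8$ exist if and only if $m$ is odd. Closed ones do not exist.*

Sections 3–6 prove Theorem A, and Sections 7–8 prove Theorem B. The closed case of $\mathrm{SL}(2,\mathbb R)$ on $S^3\mathbb R^2$ uses [Sc]. None of the other global results above is used.

## 2. The structure equations

We recall the framework of [CS]. Each geometry corresponds to a simple real Lie algebra
$$\mathfrak g=\mathbb RF\oplus V_-\oplus(\mathbb RZ\oplus\mathfrak h)\oplus V_+\oplus\mathbb RE,$$
graded in degrees $-2,\dots,2$ by $\operatorname{ad}Z$. Here $V_\pm$ are copies of a symplectic vector space $(V,\omega)$ of dimension $2d\geq 4$, and $\mathfrak h\subset\mathfrak{sp}(V)$ is the centralizer of $E,F,Z$. Type A gives the Bochner cases, type C gives Ricci type, and the other types give $(*)$.

There is an equivariant symmetric product $\circ:V\times V\to\mathfrak h$, and
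$$[E,F]=-Z,\qquad [E,x_-]=x_+,\qquad [F,x_+]=-x_-,$$
$$[x_+,y_+]=2\omega(x,y)E,\quad [x_-,y_-]=2\omega(x,y)F,\quad [x_+,y_-]=-\omega(x,y)Z+x\circ y.$$
A negative multiple $(\ ,\ )$ of the Killing form satisfies $(E,F)=\frac12$ and $(x_+,y_-)=\omega(x,y)$. For $c\in\mathfrak h$,
$$(c,x\circ y)=\omega(cx,y),\qquad (x\circ y)z-(x\circ z)y=2\omega(y,z)x-\omega(x,y)z+\omega(x,z)y.\tag{1}$$

Let $G=\operatorname{Int}(\mathfrak g)$, and let $H\subset G$ be the connected subgroup with Lie algebra $\mathfrak h$. It acts faithfully on $V$, and its complexification $H_{\mathbb C}$ is a reductive algebraic group. The orbit $\mathcal C=G\cdot E$ is a cone of dimension $2d+2$ spanning $\mathfrak g$. An element of $\mathfrak g$ is *elliptic* if it is semisimple with imaginary spectrum. The form $(\ ,\ )$ is positive on nonzero elliptic elements. Subscripts on groups and Lie algebras denote stabilizers.

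After passing to a finite cover, a special symplectic manifold $M$ has an $H$-structure $B\to M$ with tautological form $\theta$ and connection form $\eta$. By [CS] there are equivariant functions $\rho,u,f$ on $B$, with values in $\mathfrak h,V,\mathbb R$, such that the curvature is
$$R(x,y)=2\omega(x,y)\rho+x\circ\rho y-y\circ\rho x,\tag{2}$$
and
$$d\rho+[\eta,\rho]=u\circ\theta,\qquad du+\eta u=(\rho^2+f)\theta,\qquad df=-d(\rho,\rho).\tag{3}$$
We also regard $u$ as a vector field on $M$. One has $\nabla R\equiv0$ if and only if $u\equiv0$.

Put
$$q=F+\rho+u_++fE\ \in\ Q:=F+\mathfrak g_E,\qquad \xi_x=x_-+(\rho x)_++\omega(u,x)E.$$
For $x\in V$ define a vector field on $Q$ by
$$A_x(q)=[q,\xi_x]=u\circ x+((\rho^2+f)x)_+-2\omega(\rho u,x)E.$$
In a parallel frame along a geodesic with velocity $x$, we have $q'=A_x(q)$. For $\mu=\eta+\xi_\theta$, equations (1)–(3) give
$$dq+[\mu,q]=0,\qquad d\mu+\tfrac12[\mu,\mu]=2\omega\otimes q.\tag{4}$$
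Thus $q$ takes values in one adjoint orbit. **We fix a value $a$ of $q$**, with Jordan decomposition $a=a_s+a_n$. Note that $f+(\rho,\rho)=(a,a)$.

The next lemma describes the leaves of the Poisson structure of [CMS].

**Lemma 2.1.** *For a real or complex adjoint orbit $O$, the intersection $O\cap Q$ is a symplectic manifold. The fields $A_x$ and the fundamental fields of $\mathfrak h$ are Hamiltonian and span its tangent spaces. In particular, $q:B\to G\cdot a\cap Q$ is a submersion.*

*Proof.* The Slodowy slice $Q$ is transverse to the adjoint orbits [Sl]. Restrict the Kirillov form $([q,\xi],w)\mapsto(\xi,w)$ to $O\cap Q$. Its contractions with $A_x$ and with $[q,c]$, for $c\in\mathfrak h$, are $d\,\omega(u,x)$ and $d(c,\rho)$. These differentials span the cotangent space, because $f+(\rho,\rho)$ is constant. ∎

**Lemma 2.2.** *The degree $-1$ component of $(\operatorname{ad}q)^3E$ is $3u_-$. Hence $u\equiv0$ if $(\operatorname{ad}a)^3$ is a multiple of $\operatorname{ad}a$.*

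*If $u\equiv0$, then $f$ is constant and $\rho^2=-f$. In that case $a$ is nilpotent if $f=0$, and otherwise it is semisimple with $\operatorname{ad}$-eigenvalues $0,\pm2\sqrt{-f}$.*

*Proof.* We have $[q,E]=Z$ and $[q,Z]=2F-u_+-2fE$. One more bracket gives the first statement. If $u\equiv0$, then (3) gives $\rho^2=-f$ and $df=0$. The element $F+fE$ commutes with $\rho$ and has square $-f$ in the standard representation of $\mathfrak{sl}_2$. The rest follows. ∎

**Lemma 2.3.** *If $\mathfrak g$ is not of type A or C and $u\not\equiv0$, the holonomy group is $H$.*

*Proof.* Suppose that $0\ne c\in\mathfrak h$ is orthogonal to the holonomy algebra. By (1) and (2), $c\rho+\rho c=2(c,\rho)\mathrm{Id}$ on the holonomy bundle. Differentiating gives
$$c\,(u\circ x)+(u\circ x)\,c=2\omega(cu,x)\mathrm{Id}\qquad\text{for all }x.\tag{5}$$
The solutions $([c],[u])$ form a nonempty closed invariant subset of $\mathbb P(\mathfrak h_{\mathbb C})\times\mathbb P(V_{\mathbb C})$. By Borel's fixed point theorem we may take $c$ to be a highest root vector of a simple ideal, and $u$ a highest weight vector.

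Let $x$ be a lowest weight vector. Then $cu=0$, $cx\neq0$ and $\omega(u,x)\ne0$. Twice the weight of $x$ has $\sqrt3$ times the length of a long root. So $x\circ x=0$, and therefore $x\circ cx=0$ and $\omega(cx,x)=0$. Now (1) gives
$$(u\circ x)x=3\omega(u,x)x,\qquad (u\circ x)cx=\omega(u,x)cx.$$
Applying (5) to $x$ yields $4\omega(u,x)cx=0$, a contradiction. ∎

## 3. Closed manifolds: $a$ is elliptic

In Sections 3–6, $M$ is closed. The use of the volume class below is in the spirit of [GH] and [BL].

**Proposition 3.1.** *Either $\nabla$ is flat or $a$ is elliptic.*

*Proof.* By (4), $\mu$ defines a connection on $B\times_HG$ for which $q$ is parallel. It reduces to a principal $G_a$-bundle, with curvature $2\omega\otimes a$.

Suppose that the hyperbolic part of $a$ has an eigenvalue $\lambda\neq0$ on $\mathfrak g$, of multiplicity $k$. The determinant of the associated eigenbundle is a real line bundle with curvature $2k\lambda\omega$. Then $\omega$ is exact, which is impossible. Hence $a_s$ is elliptic.

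Suppose now that $a_n\ne0$. Choose an $\mathfrak{sl}_2$-triple through $a_n$ in $\mathfrak g_{a_s}$, with neutral element $h$. Then $G_a=L\ltimes N$, where $L$ is reductive, $N$ is unipotent, and $\mathfrak n$ is the part of $\mathfrak g_a$ of positive $h$-degree. The element $a_n$ is central in $\mathfrak n$.

Reduce the structure group to $L$, and write the connection as an $L$-connection $D$ plus a tensorial $\mathfrak n$-valued one-form $c$. Then
$$Dc+\tfrac12[c,c]=2\omega\otimes a_n.\tag{6}$$
Put $\mathfrak n'=\mathfrak n/\mathbb Ra_n$. By (6), substitution of $c$ is a homomorphism of differential algebras
$$(\Lambda^\bullet\mathfrak n'^*)^L\to\Omega^\bullet(M).$$

For $\lambda\in\mathfrak n^*$ with $\lambda(a_n)=1$, the Chevalley–Eilenberg differential $d\lambda$ is a cocycle on $\mathfrak n'$. Its class $e\in H^2(\mathfrak n')$ does not depend on $\lambda$. Taking $\lambda$ to be $L$-invariant in (6), we see that $e$ maps to $-2[\omega]$. Since $L$ is reductive and $[\omega]^d\ne0$, we have $e^d\ne0$. Thus
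$$(d\lambda)^d\ne0\qquad\text{whenever }\lambda(a_n)\ne0.\tag{7}$$

We claim that every $a'\in\mathfrak g$ commuting with $\mathfrak n$ is a multiple of $a_n$. Suppose not. The ratio of the linear functions $(a',\cdot)$ and $(a_n,\cdot)$ on the cone $\mathcal C$ is then nonconstant. By homogeneity their differentials are independent at a generic $z\in\mathcal C$, and we may assume $(a_n,z)\ne0$.

The vectors $[a',z]$ and $[a_n,z]$ span an isotropic plane in the $(2d+2)$-dimensional symplectic space $T_z\mathcal C$. This plane is orthogonal to $[\mathfrak n,z]$. So for $\lambda=(z,\cdot)|_{\mathfrak n}$ the form $d\lambda$ has rank at most $2d-2$. This contradicts (7) and proves the claim.

The claim first gives $a_s=0$. Applied to the top eigenspace of $\operatorname{ad}h$, it shows that this eigenspace is $\mathbb Ra$. Hence $(\operatorname{ad}a)^2\mathfrak g\subset\mathbb Ra$. So $(\operatorname{ad}q)^2E=2F-u_+-2fE$ is a multiple of $q$ at every point, which forces $\rho\equiv0$. ∎

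**The holomorphic case.** The equations of Section 2 hold over $\mathbb C$. If $a_s\neq0$, the determinant of one of its eigenbundles has curvature a nonzero multiple of $\omega$. Chern classes are real, so $[\bar\omega]$ is a multiple of $[\omega]$. This is impossible, since $\int\omega^d\wedge\bar\omega^d\ne0$ and $\omega^{d+1}=0$.

Thus $a$ is nilpotent. The same integral shows that $[\omega]^d\neq0$, so the argument above gives $\rho\equiv0$. This proves the last assertion of Theorem A.

## 4. Closed manifolds: the stabilizers are reductive

In Sections 4–6 we assume that $a$ is elliptic. Its complex orbit is then closed. Let $Y$ be the component of $G_{\mathbb C}\cdot a\cap Q_{\mathbb C}$ containing $q(B)$. It is a smooth irreducible affine $H_{\mathbb C}$-variety, and $q(B)$ is open in $Y(\mathbb R)$. Let $\nu$ be the Liouville density on $Y(\mathbb R)$, and let $\pi:Y\to\Sigma=Y/\!/H_{\mathbb C}$ be the quotient.

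**Proposition 4.1.** *For every $y\in q(B)$ the group $H_y$ is reductive. In particular, $(\ ,\ )$ is non-degenerate on $\mathfrak h_y$.*

We prove this by showing that the compactness of $M$ bounds the volumes of nearby $H$-orbits.

By Luna's slice theorem [L1] there is a smooth dense open subset $\Sigma^\circ\subset\Sigma$, the principal stratum, over which $\pi$ is smooth with fibres $H_{\mathbb C}\times_{S_0}N$. Here $S_0$ is reductive and $N$ is an $S_0$-module without nonconstant invariants. The slice representation of the closed orbit over $z\in\Sigma^\circ$ is $T_z\Sigma\oplus N$, with trivial action on the first summand.

The map $M\to\Sigma(\mathbb R)$ induced by $\pi\circ q$ is a proper submersion over $\Sigma^\circ(\mathbb R)$. Its image there, $U$, is a union of some of the finitely many components of $\Sigma^\circ(\mathbb R)$. The push-forward $\tau$ of $|\omega^d|$ is a smooth positive density on $U$.

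Let $X:Y\to V_{\mathbb C}$ be an equivariant polynomial map. It defines a complex vector field on $M$, an invariant vector field $A_X$ on $Y$, and a vector field $\bar X$ on $\Sigma^\circ$. The divergence of the first is the invariant function
$$\delta X=\operatorname{tr}\big(x\mapsto dX(A_x)\big).$$
The fields $A_x$ preserve $\nu$. Therefore
$$\operatorname{div}_\nu A_X=\delta X=\operatorname{div}_\tau\bar X.\tag{8}$$

**Lemma 4.2.** *We have $N=0$. Thus the fibres of $\pi$ over $\Sigma^\circ$ are single closed orbits.*

*Proof.* Take $z\in U$ and a point $y_0$ with stabilizer $S_0$ in the closed orbit over $z$. By Lemma 2.1, $x\mapsto A_x(y_0)$ induces an equivariant surjection $V_{\mathbb C}\to T_z\Sigma\oplus N$. Choose an equivariant map $j:T_z\Sigma\oplus N\to V_{\mathbb C}$ which is zero on $T_z\Sigma$ and a right inverse on $N$.

Since $H_{\mathbb C}$ is reductive, there is an equivariant polynomial $X$ that vanishes on the closed orbit and has normal derivative $j$. Then $\delta X(z)=\dim N$, whereas $\bar X$ vanishes to second order at $z$. Now apply (8). ∎

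Every orbit in $Y(\mathbb R)$ over $\Sigma^\circ$ now has a canonical invariant density, defined by $(\ ,\ )$ on $\mathfrak h/\mathfrak h_y\cong\mathfrak h_y^\perp$. All volumes of homogeneous spaces below refer to this density.

**Lemma 4.3.** *Every point of $q(B)$ has an open neighbourhood $K\subset Y(\mathbb R)$ such that, for some constant $C$, $\operatorname{vol}(Hy\cap K)\le C$ for almost all $y\in K$.*

*Proof.* Dividing $\nu$ by the orbit density gives a density $\tau_0$ on $U$. It is well defined, since up to sign its square is the value of an $H_{\mathbb C}$-invariant algebraic expression, and each fibre is one complex orbit.

For real $X$ the local flow of $A_X$ commutes with $H$, so it preserves the orbit densities. By (8), $\operatorname{div}_{\tau_0}\bar X=\operatorname{div}_\tau\bar X$.

The fields $\bar X$ span $T\Sigma^\circ$. Indeed, $V_{\mathbb C}^{S_0}$ surjects onto $T_z\Sigma$, and each of its vectors extends from the closed orbit to an equivariant polynomial. So $\tau/\tau_0$ is locally constant on $U$, and hence bounded.

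Since $q$ is a submersion, $\pi_*(\nu|_K)\le C\tau$ for a small neighbourhood $K$ of any point of $q(B)$. The lemma follows from Fubini's theorem. ∎

Fix a Euclidean norm on $\mathfrak h$. For a subspace $\mathfrak s$, let $D(\mathfrak s)$ be the absolute value of the determinant of $(\ ,\ )|_{\mathfrak s}$ in an orthonormal basis. The function $D$ is bounded.

**Lemma 4.4.** *For every neighbourhood $\Omega$ of $1$ in $H$ there is $c>0$ such that*
$$\operatorname{vol}(\Omega S/S)\ge c\,D(\mathfrak s)^{-1/2}$$
*for all connected subgroups $S\subset H$ with $\mathfrak s_{\mathbb C}$ conjugate to $\operatorname{Lie}S_0$.*

*Proof.* There is $\epsilon>0$, independent of $S$, such that $|\zeta|<\epsilon$ and $\exp\zeta\in S$ imply $\zeta\in\mathfrak s$. To see this, use the Jordan decomposition. The logarithm of the unipotent part of $\exp\zeta$ lies in $\mathfrak s_{\mathbb C}$. The semisimple part lies in a maximal torus of $S_{\mathbb C}$, and all these tori are conjugate to one fixed torus. Its eigenvalues are close to $1$, so its principal logarithm lies in the Lie algebra of the torus.

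It follows that $\xi\mapsto\exp(\xi)S$ is injective on a ball of uniform radius in the Euclidean complement of $\mathfrak s$. Its Jacobian there is uniformly comparable to $(D(\mathfrak h)/D(\mathfrak s))^{1/2}$. ∎

*Proof of Proposition 4.1.* Choose $K\ni y$ as in Lemma 4.3, and a compact neighbourhood $\Omega$ of $1$ with $\Omega y\subset K$. Take points $y_i\to y$ over $\Sigma^\circ$ satisfying the bound of that lemma. Let $S_i$ be the identity component of $H_{y_i}$. The stabilizers form a semialgebraic family, so their numbers of components are bounded. Hence
$$\operatorname{vol}\{hS_i: hy_i\in K\}\le C'.\tag{9}$$
By Lemma 4.4, $D(\mathfrak s_i)$ is bounded away from zero. After passing to a subsequence, $\mathfrak s_i$ converges to a non-degenerate subalgebra $\mathfrak s$, and the $(\ ,\ )$-orthogonal projections $p_i$ onto $\mathfrak s_i$ converge.

The $p_i$ lie in one $H_{\mathbb C}$-orbit in $\operatorname{End}\mathfrak h_{\mathbb C}$. Luna's criterion [L2] says that a point fixed by a reductive subgroup has a closed orbit if its orbit under the normalizer of that subgroup is closed. The normalizer of $(S_i)_{\mathbb C}$ fixes $p_i$, so our orbit is closed. Therefore $\mathfrak s_i=g_i\mathfrak s$ with $g_i\to1$ in $H$.

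Replacing $y_i$ by $g_i^{-1}y_i$, we may assume that all $S_i$ equal one reductive group $S$, which then fixes $y$. Fatou's lemma and (9) give
$$\operatorname{vol}(\Omega H_y/S)<\infty.$$
By Lemma 4.4, the sets $\Omega w$ with $w\in H/S$ have volumes bounded away from zero. If $H_y/S$ were noncompact, infinitely many such sets with $w\in H_y/S$ would be pairwise disjoint. So $H_y/S$ is compact.

The unipotent radical of $H_y$ meets the reductive group $S$ trivially, so it embeds as a closed subset of $H_y/S$. It is therefore trivial. ∎

## 5. Closed manifolds: the curvature is elliptic

**Proposition 5.1.** *At every point of $B$, the element $\rho$ is elliptic and the orbit $H_{\mathbb C}\cdot q$ is closed.*

*Proof.* Fix $b\in B$, and let $\sigma$ be the semisimple part of $\rho(b)$. By the inverse function theorem, $\rho$ is conjugate near $b$ to a smooth function $\tilde\rho$ with values in $\mathfrak h_\sigma$. Here $\tilde\rho(b)=\rho(b)$, and $d\tilde\rho_b$ is the orthogonal projection of $d\rho_b$ to $\mathfrak h_\sigma$. For $c\in\mathfrak h$ commuting with $\rho(b)$, (3) gives
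$$(c,d\tilde\rho_b)=\omega(cu,\theta).\tag{10}$$
So $c$ fixes $q(b)$ exactly when $(c,d\tilde\rho_b)=0$.

*The spectrum is imaginary.* Let $\rho_h$ be the hyperbolic part of $\rho$. Choose $b$ maximizing the continuous function $-(\rho_h,\rho_h)$ on $M$, and put $\lambda=\rho_h(b)$. This element is central in $\mathfrak h_\sigma$. The Cauchy–Schwarz inequality for commuting hyperbolic elements gives
$$-(\lambda,\tilde\rho)=-(\lambda,\tilde\rho_h)\le-(\lambda,\lambda),$$
with equality at $b$. By (10), $\lambda$ commutes with the elliptic element $q(b)$. Hence $0=(\lambda,q(b))=(\lambda,\lambda)$, and so $\rho_h\equiv0$.

*The nilpotent part vanishes.* Now let $b$ be arbitrary, and put $e=\rho(b)-\sigma$. The elements $\tilde\rho-\sigma$ have imaginary spectrum, so
$$(\tilde\rho-\sigma,\tilde\rho-\sigma)\ge0,\tag{11}$$
with equality at $b$. Differentiating and using (10) gives $e\in\mathfrak h_{q(b)}$. But $e$ is nilpotent and commutes with $\mathfrak h_{q(b)}$, so it is orthogonal to $\mathfrak h_{q(b)}$. Proposition 4.1 gives $e=0$.

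*The orbit is closed.* By (10), the image of $d\tilde\rho_b$ is the orthogonal complement of $\mathfrak h_q$ in $\mathfrak h_\rho$. By (11), the form is non-negative on it. Choose a Cartan involution preserving the reductive groups $H_q\subset H_\rho$ [Mo]. Its $(-1)$-eigenspace in $\mathfrak h_\rho$ must lie in $\mathfrak h_q$, so $H_\rho/H_q$ is compact.

Thus $H\cdot q$ maps properly onto the closed orbit $H\cdot\rho$, and is closed. Closedness of the real orbit implies closedness of the complex orbit [Bi]. ∎

**Lemma 5.2.** *The field $u$ vanishes at a maximum of $(\rho,\rho)$.*

*Proof.* Let $\sigma$ be the value of $\rho$ at such a point. By (3), $\sigma u=0$ there. For $x\in\ker\sigma$, the solution of $q'=A_x(q)$ starting at this point is fixed by $\sigma$. Along it, $\rho$ commutes with $\sigma$, and $(\sigma,\rho)'=\omega(\sigma u,x)=0$. Hence
$$(\rho,\rho)=(\sigma,\sigma)+(\rho-\sigma,\rho-\sigma).$$
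Since $\rho-\sigma$ is elliptic, maximality forces $\rho=\sigma$ along the solution.

So at the maximum, $u\circ x=0$ for all $x\in\ker\sigma$, including $x=u$. By (1), $\omega(x,u)u=0$ for these $x$. The space $\ker\sigma$ is symplectic and contains $u$, so $u=0$. ∎

## 6. Proof of Theorem A

Suppose that $u\not\equiv0$. If $\mathfrak g$ has type $G_2$, this contradicts Lemma 2.3 and [Sc], so we exclude that type. We construct a rotationally symmetric family of geodesics joining two points, and show that it cannot close up smoothly. The same obstruction makes Bryant's weighted projective examples [Br] orbifolds.

Let $b_0\in B$ be a point with $u=0$, and write $q_0,\rho_0,f_0$ for the values there. We have $\rho_0^2+f_0\ne0$. Otherwise $H\cdot q_0$ would be open in $Y(\mathbb R)$ by Lemma 2.1, and $u$ would vanish on $Y$.

**Step 1: an invariant plane.** Choose a Cartan subalgebra $\mathfrak t\subset\mathfrak h$ containing $\rho_0$.

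Its hyperbolic elements act trivially on $(\rho_0^2+f_0)V$. Otherwise some $x\neq0$ in this space is contracted to $0$ by a one-parameter group fixing $q_0$. The integral curve of $A_x$ from $q_0$ has $u\neq0$ for small $t\ne0$, and the same group contracts its points to $q_0$. Their orbits would not be closed.

Hence there is an imaginary weight $\beta$ such that $\rho_0^2+f_0$ acts by a scalar $s_0\neq0$ on
$$\Pi=(V_\beta\oplus V_{-\beta})\cap V.$$
The weight spaces of $V_{\mathbb C}$ are root spaces of $\mathfrak g_{\mathbb C}$. The squared lengths of the weights are $\frac34$ or $\frac14$ times that of a long root, since $G_2$ is excluded. So $\Pi$ is a symplectic plane, and $3\beta$ is not a weight. It follows that $(\Pi\circ\Pi)\Pi\subset\Pi$.

Choose $\iota\in\mathfrak t$ acting on $\Pi$ as a complex structure $I$ for which $g(x,y)=\omega(Ix,y)$ is positive definite. By (1) and rotation invariance, there is a constant $\kappa$ such that on $\Pi$
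$$
\begin{aligned}
(x\circ y,z\circ w)={}&\omega(x,z)\omega(y,w)+\omega(y,z)\omega(x,w)\\
&+\tfrac\kappa3\big(g(x,y)g(z,w)+g(x,z)g(y,w)+g(x,w)g(y,z)\big).
\end{aligned}
$$
Indeed, (1) says that the left side minus the first two terms is totally symmetric.

Fix a unit vector $x\in\Pi$ and put $J=x\circ x$. Then $Jx=\kappa Ix$. Equivariance gives $2\,x\circ Jx=[J,J]=0$. Pairing with $x\circ Ix$ gives $\kappa(\kappa/3-1)=0$. There are two cases:

- If $\kappa=3$, then $(y\circ z)|_\Pi=3g(y,z)I$ for all $y,z\in\Pi$.
- If $\kappa=0$, then $Jz=2\omega(x,z)x$ for all $z\in\Pi$.

**Step 2: the radial equation.** Write $\rho_0|_\Pi=\ell I$. A traceless operator on a plane has scalar square. So the integral curve of $A_x$ from $q_0$ is
$$\rho=\rho_0+rJ,\qquad u=r'x,\qquad f=f_0-2\ell r-\kappa r^2,$$
where $r(0)=r'(0)=0$ and
$$r''=s(r):=f-\det(\rho|_\Pi)=\begin{cases}s_0-8\ell r-12r^2,&\kappa=3,\\ s_0-4\ell r,&\kappa=0.\end{cases}$$
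If $\kappa=0$ then $\ell\ne0$, since otherwise $\rho|_\Pi$ would become nonzero and nilpotent. Put $P(r)=2\int_0^rs$, so that $r'^2=P(r)$.

Let $(0,t_1)$ be the maximal interval on which $r$ exists and $r'\neq0$. The geodesic $c$ with initial velocity $b_0x$ is a reparametrized integral curve of the complete vector field $u$ there. So $c$ exists on $[0,t_1)$. Since $f$ is bounded on $M$, $r$ is bounded, and it tends to a zero $r_1\ne0$ of $P$. Let $q_1\in Y$ be the limit of $q$. Its $u$-component is zero.

We claim that $s_1:=s(r_1)\neq0$. Otherwise $r_1$ is a zero of $P$ of order exactly two. The curve $q$, parametrized by $r$, then has a tangent vector at $q_1$ whose $u$-component is a nonzero multiple of $x$. By Lemma 2.1, $x$ lies in the image of $\rho^2+f$ at $q_1$. But this operator is $\omega$-symmetric and vanishes on $\Pi$, so its image is $\omega$-orthogonal to $\Pi$. This is a contradiction. In particular, $t_1<\infty$.

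**Step 3: the geodesic extends to $t_1$.** Every accumulation point of $c(t)$ as $t\to t_1$ lies over $\pi(q_1)$. Its orbit is closed by Proposition 5.1, so it lies in the closure of $H_{\mathbb C}\cdot q_1$. Hence $u$ vanishes at every such point.

Put $w=|r'|$ and $X=\pm u=w\,c'$. In an auxiliary Riemannian metric, $|X|\to0$ along $c$. Moreover $\nabla_XX=w'X$, and $w'\to-|s_1|$. Along the flow of $X$, therefore,
$$X|X|\le(w'+C|X|)\,|X|.$$
So $|X|$ decays exponentially in the flow time, and $c$ has finite Riemannian length. Thus $c(t)$ converges as $t\to t_1$, and the geodesic extends.

**Step 4: the contradiction.** Let $b(t,\varphi)$ be the parallel frame along the geodesic with initial frame $b_0\exp(\varphi\iota)$ and velocity $x$ in that frame. Since $\iota$ fixes $q_0$, the function $q(b(t,\varphi))$ is independent of $\varphi$. By Step 3, $b(t,\varphi)$ is defined for $0\le t\le t_1$.

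The functions $j=\theta(\partial_\varphi)$ and $\zeta=\eta(\partial_\varphi)$ satisfy
$$j'=\zeta x,\qquad \zeta'=R(x,j),\qquad j(0)=0,\quad \zeta(0)=\iota.$$
So they are independent of $\varphi$, $j$ lies in $\Pi$, and $\zeta$ preserves $\Pi$. Evaluating (3) on $\partial_\varphi$ gives $r'j'=r''j$ and $[\zeta,\rho]=u\circ j$. Hence $j=(r'/s_0)Ix$. With $\zeta_1=\zeta(t_1)$ we obtain
$$j(t_1)=0,\qquad \zeta_1x=(s_1/s_0)Ix,\qquad[\zeta_1,\rho(t_1)]=0.$$

The final velocity of the geodesic is thus $b(t_1,0)\exp(\varphi\zeta_1)x$. The geodesic flow is injective, so this has minimal period $2\pi$ in $\varphi$, like the initial velocity. Consequently
$$\det(\zeta_1|_\Pi)=1.\tag{12}$$

If $\kappa=3$, then $\zeta|_\Pi$ is a multiple of $I$ by (2). So $|s_1|=|s_0|$. The derivatives of $P$ at consecutive simple zeros have opposite signs, so $P'(0)+P'(r_1)=0$. But $P=-8r(r-r_1)(r-r_2)$ for some $r_2$, and the sum equals $-8r_1^2\neq0$.

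If $\kappa=0$, then $s_1=-s_0$. The traceless operator $\zeta_1|_\Pi$ commutes with $\rho(t_1)|_\Pi$, which sends $x$ to $\ell Ix$. Hence $\zeta_1|_\Pi=-\rho(t_1)|_\Pi/\ell$. Its determinant is $1+2r_1/\ell\ne1$, contrary to (12).

This proves that $u\equiv0$.

If $\nabla$ is not flat, Proposition 3.1 and Lemma 2.2 give $\rho^2=-f$ with $f>0$. Then $\rho/\sqrt f$ is a parallel complex structure compatible with $\omega$. The holonomy group centralizes it, so it is not one of the groups $(*)$.

Finally, in the non-flat case $\operatorname{ad}a$ defines a grading of $\mathfrak g_{\mathbb C}$ in degrees $-1,0,1$. No such grading exists in types $G_2$, $F_4$ and $E_8$, whose highest roots have no coefficient equal to one. These types give the four entries named in Theorem A. ∎

## 7. Complete manifolds: $a$ lies in an invariant cone

From now on $\mathfrak g$ is not of type A or C, and $M$ need not be compact.

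We use the model of [CS]. For $g\in G$ write
$$a_g=\operatorname{Ad}(g^{-1})a=\varepsilon F+v_-+(\text{terms of degree}\ge0),\qquad \varepsilon=2(a,gE).$$
Let $G^\circ$ and $\Gamma$ be the components through $1$ of $\{\varepsilon>0\}$ and $\{a_g\in Q\}$.

For $g\in G^\circ$ there is a unique $p\in\exp(V_+\oplus\mathbb RE)\exp(\mathbb RZ)$ with $gp\in\Gamma$. It has the form
$$p=\exp(v_+/\varepsilon)\exp(cE)\exp(-\tfrac12\log\varepsilon\;Z).\tag{13}$$
The map $g\mapsto\mathbb R_+\,gE$ makes $\Gamma$ a fibre bundle over a component $C^\circ$ of $\{z\in\mathcal C:(a,z)>0\}/\mathbb R_+$. The components of its fibres are $H$-orbits.

On $\Gamma$, with $q=a_g$, the Maurer–Cartan form is $\eta+\xi_\theta+\chi q$ for a coframe $(\eta,\theta,\chi)$. The forms $\theta,\eta$ and the function $q$ satisfy the same structure equations as on $B$. The left action of $\exp(\mathbb Ra)$ is generated by the vector field dual to $\chi$.

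**Lemma 7.1.** *Suppose that $M$ is complete. Then the vector fields on $\Gamma$ dual to $\theta$ are complete. Moreover, there is a map $\Psi$ from the universal cover of $\Gamma$ to $B$ that preserves $\theta$, $\eta$ and $q$.*

*Proof.* By Lemma 2.1 and completeness, $q(B)$ is a whole component of $G\cdot a\cap Q$, and the fields $A_x$ are complete on it. Given a global solution $q(t)$, the linear equation $g^{-1}g'=\xi_x(q(t))$ has a global solution. This proves the first statement.

On the fibre product $\Gamma\times_QB$, equating the two copies of $\theta$ and of $\eta$ defines a foliation, by the Frobenius theorem. Its leaves project locally diffeomorphically to $\Gamma$. These projections are coverings, because the standard horizontal and vertical fields on $B$ are complete. A leaf gives $\Psi$. ∎

**Lemma 7.2.** *If $M$ is complete, then $(\operatorname{ad}v_-)^3E=0$ at every boundary point of $G^\circ$.*

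*Proof.* Consider a curve in $G^\circ$ with $g^{-1}g'=x(t)_-$. Along it, $\varepsilon'=2\omega(v,x)$. By (13), the corresponding curve $gp$ in $\Gamma$ has
$$\chi=0,\qquad\theta=\varepsilon^{-1/2}x,\qquad\eta=-\varepsilon^{-1}v\circ x.$$
The geodesic equation $\theta'+\eta\theta=0$ therefore reads
$$x'=\varepsilon^{-1}\big(\omega(v,x)+v\circ x\big)x.\tag{14}$$
After right multiplication by a curve in $H$, a solution becomes an integral curve of a field dual to $\theta$. By Lemma 7.1 it cannot converge to a point with $\varepsilon=0$ in finite time.

Let $g_0$ be a boundary point at which $v=v_0\neq0$. The graded Jacobson–Morozov theorem gives $y_0\in V$ such that $(y_0)_+$, $[(y_0)_+,(v_0)_-]$, $(v_0)_-$ is an $\mathfrak{sl}_2$-triple. In particular,
$$\big(\omega(v_0,y_0)+v_0\circ y_0\big)y_0=2y_0.$$
For this triple $E$ is a highest weight vector of weight $k=2\omega(v_0,y_0)$. So we must show that $k\le2$.

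Suppose that $k\ge3$. Consider the smooth system on $G\times V$, with time variable $\varsigma$,
$$g^{-1}\dot g=-\varepsilon\,y_-,\qquad \dot y=\tfrac4k\,\omega(v,y)y-\big(\omega(v,y)+v\circ y\big)y.$$
The point $(g_0,y_0)$ is an equilibrium, and $\dot\varepsilon=-2\omega(v,y)\varepsilon$. Thus $d\varepsilon$, which is nonzero at $g_0$, is an eigencovector of the linearization with eigenvalue $-k$. The stable manifold is therefore transverse to $\{\varepsilon=0\}$.

Near $g_0$ the set $\{\varepsilon>0\}$ is connected, so it lies in $G^\circ$. We obtain a trajectory in $G^\circ\times V$ converging to $(g_0,y_0)$, along which $\varepsilon$ decays exponentially. Put
$$x=-\varepsilon^{2/k}y,\qquad dt=\varepsilon^{1-2/k}\,d\varsigma.$$
Substitution gives $g^{-1}g'=x_-$ and (14). Since $k>2$, this solution reaches $g_0$ in finite time $t$, a contradiction. ∎

**Proposition 7.3.** *If $M$ is complete and not locally symmetric, then $G^\circ$ is dense in $G$. In particular, $a$ lies in*
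$$\mathcal W=\{w\in\mathfrak g:(w,z)\ge0\text{ for all }z\in\mathcal C\}.$$

*Proof.* Let $X\subset\mathbb P(\mathfrak g_{\mathbb C})$ be the adjoint variety, the orbit of $[E]$. Since $\mathfrak g$ is not of type A or C, its highest root is a fundamental weight. So $\mathcal O(1)$ generates $\operatorname{Pic}X$, and the hyperplane section $X_a=\{(a,z)=0\}$ is reduced and irreducible. Also $H^0(X,TX)=\mathfrak g_{\mathbb C}$ [De].

The map $z\mapsto[(\operatorname{ad}a)^3z,z]$ defines a section $\psi$ of $TX\otimes\mathcal O(1)$. It takes values in the contact distribution, because $((\operatorname{ad}a)^3z,z)=0$. It vanishes at $[gE]$ exactly when the degree $-1$ component of $(\operatorname{ad}a_g)^3E$ vanishes. This component is $3u_-$ on $\Gamma$, and it is $(\operatorname{ad}v_-)^3E$ where $\varepsilon=0$.

Suppose that $G^\circ$ is not dense. Its boundary is then a semialgebraic set that separates $G$, so it has codimension one. It is therefore Zariski dense in the irreducible hypersurface $\{\varepsilon=0\}\subset G_{\mathbb C}$. By Lemma 7.2, $\psi$ vanishes on $X_a$.

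Thus $\psi/(a,z)$ is a holomorphic vector field on $X$, induced by some $c\in\mathfrak g_{\mathbb C}$. It is tangent to the contact distribution, so $(c,z)=0$ for all $[z]\in X$. Hence $c=0$, and $u\equiv0$. ∎

**The holomorphic case.** Take $G^\circ=\{\varepsilon\ne0\}$, whose boundary is the whole hypersurface $\{\varepsilon=0\}$. Completeness makes the holomorphic geodesic flows entire. The proof of Lemma 7.2 applies, with $t$ moving along a path of finite length in $\mathbb C$. So $\psi$ vanishes on $X_a$, and $u\equiv0$. This proves the last assertion of Theorem B.

## 8. Proof of Theorem B

The set $\mathcal W$ is a closed invariant convex cone containing no line. We use the following facts about such cones in simple Lie algebras.

**(a)** [Vi] Their elements have imaginary spectrum, and a nonzero one exists only if the algebra is Hermitian. So if $\mathcal W\ne0$, then $\mathfrak g$ is $\mathfrak{so}(2,n)$, $\mathfrak{so}^*(2n)$, $\mathfrak e_{6(-14)}$ or $\mathfrak e_{7(-25)}$.

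**(b)** [Vi, Pa] In the Hermitian case $\mathcal C\subset\mathcal W$. Choose a compact Cartan subalgebra $\mathfrak t\subset\mathfrak g$, and regard roots as real linear forms on it. There is a positive system with exactly one noncompact simple root $\alpha$, such that $\mathcal W\cap\mathfrak t$ is the set where all noncompact positive roots are non-negative. For each long noncompact positive root $\beta$, the subalgebra $\mathfrak{sl}_2(\beta)\cong\mathfrak{sl}(2,\mathbb R)$ contains an element $z_\beta\in\mathcal C$. The form $(z_\beta,\cdot)|_{\mathfrak t}$ is a positive multiple of $\beta$.

**(c)** [HNØ] Up to an overall sign, a nilpotent element of such a cone is conjugate to $z_{\beta_1}+\dots+z_{\beta_k}$, with the $\beta_i$ strongly orthogonal. Its conjugacy class depends only on $k$, which ranges from $0$ to the real rank.

Let $\gamma$ be the highest root, and let $\delta$ be the unique simple root not orthogonal to $\gamma$. Then $\gamma$ is noncompact and $\langle\gamma,\delta^\vee\rangle=1$. The root $\delta$ has coefficient $2$ in $\gamma$, so it is compact.

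### 8.1. The possible elements $a$

Let $M$ be complete and not locally symmetric. By Proposition 7.3, $a\in\mathcal W$ and $C^\circ=\{(a,z)>0\}/\mathbb R_+$. All elements $a_s+ta_n$ with $t>0$ are conjugate, so $a_s,a_n\in\mathcal W$.

We have $a_s\ne0$. Indeed, the restricted root system has type $C$ or $BC$, so the neutral element of the nilpotent in (c) has eigenvalues in $[-2,2]$. Hence $(\operatorname{ad}a_n)^3=0$, and Lemma 2.2 excludes $a=a_n$.

By (a) and (b) we may conjugate $a_s$ to a dominant element of $\mathfrak t$. Let $\Delta$ be the connected component of $\alpha$ in the diagram of simple roots vanishing on $a_s$; it is empty if $\alpha(a_s)\neq0$. It is a proper subdiagram. The corresponding subalgebra $\mathfrak l$ is the only possible noncompact simple ideal of $\mathfrak g_{a_s}$. So $a_n\in\mathfrak l$. By (c) we may assume $a_n=z_{\beta_1}+\dots+z_{\beta_k}$, with the $\beta_i$ roots of $\mathfrak l$.

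**Lemma 8.1.** *The roots $\beta_i$ cannot all be chosen orthogonal to $\gamma$. In particular, $k\geq1$.*

*Proof.* Suppose they can. Then $a_n$ commutes with $\mathfrak{sl}_2(\gamma)$, so
$$t\mapsto\exp(ta)z_\gamma,\qquad 0\le t\le T=2\pi/\gamma(a_s),$$
is a loop. Since $\langle\gamma,\delta^\vee\rangle=1$, it is also traced out by the maximal torus of the subgroup $\mathrm{SU}(2)$ belonging to $\delta$. For $g$ in this subgroup, the projection of $g^{-1}a_s$ to $\mathfrak t$ lies between $a_s$ and its reflection in $\delta$. So, for a constant $c>0$,
$$(a,gz_\gamma)\ge(a_s,gz_\gamma)\ge c\,(\gamma-\delta)(a_s)>0.$$
The last inequality holds because every simple root occurs in $\gamma-\delta$. As $\mathrm{SU}(2)$ is simply connected, the loop is contractible in $C^\circ$.

Choose $g\in\Gamma$ over $z_\gamma$. The path $\exp(ta)g$ is then homotopic in $\Gamma$, with fixed endpoints, to a path $gh_t$ with $h_t\in H$ and $h_0=1$. The map $\Psi$ is constant along a lift of the first path. It sends the corresponding lift of the second to $bh_t$, for some $b\in B$. Hence $h_T=1$, that is, $\exp(Ta)=1$.

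It follows that $a_n=0$, and that every root takes a value in $\mathbb Z\gamma(a)$ on $a$. Since $\gamma$ is highest, these values are $0$ and $\pm\gamma(a)$. Lemma 2.2 then gives $u\equiv0$, a contradiction. ∎

Let $\mathfrak l'$ correspond to the component of $\alpha$ in $\Delta\setminus\{\delta\}$. Its roots are orthogonal to $\gamma$. By (c) and Lemma 8.1,
$$1\le\operatorname{rank}_{\mathbb R}\mathfrak l'<k\le\operatorname{rank}_{\mathbb R}\mathfrak l.\tag{15}$$
So $\delta\in\Delta$. Moreover $\Delta$ is not of type A with $\alpha$ at an end, since that gives $\mathfrak l=\mathfrak{su}(j,1)$.

In Bourbaki's numbering, the pair $(\alpha,\delta)$ is $(\alpha_1,\alpha_2)$ for $\mathfrak{so}(2,n)$ and $\mathfrak e_{6(-14)}$. It is $(\alpha_n,\alpha_2)$ for $\mathfrak{so}^*(2n)$, and $(\alpha_7,\alpha_1)$ for $\mathfrak e_{7(-25)}$. Only two possibilities for the proper connected subdiagram $\Delta$ remain:

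| $\mathfrak g$ | $H$ | $\mathfrak l$ | $\mathfrak l'$ |
|---|---|---|---|
| $\mathfrak{so}^*(2m+4)$, $m\ge3$ | $\mathrm{SO}^*(2m)\mathrm{Sp}(1)$ | $\mathfrak{so}^*(2m+2)$ | $\mathfrak{so}^*(2m)$ |
| $\mathfrak e_{6(-14)}$ | $\mathrm{SU}(1,5)$ | $\mathfrak{so}(2,8)$ | $\mathfrak{su}(4,1)$ |

The real rank of $\mathfrak{so}^*(2n)$ is $\lfloor n/2\rfloor$. So in the first row (15) forces $m$ to be odd and $k=(m+1)/2$. In the second row it forces $k=2$.

In both rows $\Delta$ omits exactly one node. Let $\varpi$ be its fundamental coweight. Rescaling $\omega$ multiplies the orbit of $a$ by a positive constant, so we may assume
$$a=\varpi+z_{\beta_1}+\dots+z_{\beta_k},\qquad k=\operatorname{rank}_{\mathbb R}\mathfrak l=\operatorname{rank}_{\mathbb R}\mathfrak g.\tag{16}$$
This proves that the condition in Theorem B is necessary.

It also proves uniqueness. By Proposition 7.3, $G\cdot a\cap Q$ is connected. So by Lemma 7.1 any two complete examples are locally isomorphic. The connections are analytic [CS], and hence two simply connected complete examples are isomorphic [KN, Chapter VI, §6].

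### 8.2. Existence

Let $a$ be as in (16), with $m$ odd in the first row of the table. By (b), $a\in\mathcal W$. After conjugation we may assume $a\in Q$ and form $\Gamma$.

*The quotient is a manifold.* Let $h_i\in\mathfrak{sl}_2(\beta_i)$ be a neutral element for $z_{\beta_i}$, and put $h=\sum h_i$. We claim that, for $z\in\mathcal C$,
$$(a,z)>0\quad\Longrightarrow\quad(a_n,z)>0.$$

Suppose $(a_n,z)=0$. Then each non-negative function $(z_{\beta_i},\cdot)$ on $\mathcal C$ has a minimum at $z$, so $[z_{\beta_i},z]=0$. Thus $z$ has only non-negative weights for every $h_i$. The limit
$$z_0=\lim_{t\to\infty}\exp(-th)z$$
is nilpotent and commutes with all $h_i$. These span a maximal split abelian subalgebra, whose centralizer contains no nonzero nilpotent element. So $z_0=0$. Since $h$ commutes with $a_s$, we get $(a_s,z)=(a_s,z_0)=0$. This proves the claim.

The function
$$g\mapsto\frac{(h,gE)}{2(a_n,gE)}$$
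is therefore smooth on $\Gamma$. It is $H$-invariant, and it increases at unit speed under the left action of $\exp(ta)$, because $[h,a]=2a_n$. So $\mathbb R\times H$ acts freely and properly on $\Gamma$. Put
$$B=\exp(\mathbb Ra)\backslash\Gamma,\qquad M=B/H.$$
The forms $\theta,\eta$ descend to $B$ and define a torsion-free $H$-connection on $M$ satisfying (2) and (3).

*The connection is complete.* We estimate $q$ on $G\cdot a\cap Q\subset\mathcal W$. Since $F\in\mathcal C$, we have $f=2(q,F)\ge0$.

The algebra $\mathfrak h$ is the sum of a compact ideal and a simple ideal $\mathfrak h_1$ that meets $\mathcal C$. The $\mathfrak h_1$-component of $\rho$ pairs non-negatively with $\mathcal C\cap\mathfrak h_1$, so it has imaginary spectrum by (a). Hence $(\rho,\rho)\ge0$, and
$$0\le f\le(a,a).$$

The automorphism $(-1)^{\deg}$ of $\mathfrak g$ lies in $G$, so it preserves $\mathcal W$. Thus $\mathcal W\cap(V_-\oplus V_+)=0$. On the closed cone $\mathcal W$, the odd component is therefore bounded by a constant times the even component. This gives
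$$|u|\le C(1+|\rho|).$$

Along an integral curve of $A_x$ we have $\rho'=u\circ x$. By Gronwall's inequality, $q$ stays bounded on bounded time intervals. The linear equation $g^{-1}g'=\xi_x(q)$ is then solvable in $\Gamma$ for all time. So $M$ is complete.

*The holonomy is full.* The element $a$ is neither semisimple nor nilpotent. By Lemma 2.2, $M$ is not locally symmetric. By Lemma 2.3, the holonomy group of $M$ and of its universal cover is $H$.

This completes the proof of Theorem B. Corollary C follows from Theorems A and B. ∎
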